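\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title{Regularized Transformation-Optics Cloaking for the Helmholtz Equation:
A Proof by Two Test Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the convergence theorem of Li, Liu, Rondi and Uhlmann
for regularized cloaks in $\R^N$, $N\geq 2$. The theorem states that when media,
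obstacles and sources are wrapped in a suitable lossy layer which shrinks to a
compact set $K_0$, the exterior wave tends to the wave produced by a sound-hard
$K_0$, uniformly in the contents. The proof has three ingredients.
1)~One test function with a complex weight gives the whole a priori estimate,
under either of the two hypotheses of the theorem.
2)~A second test function shows that the truncated flux satisfies the limit
equation, on the limit domain, up to an explicit error.
3)~One normalized passage to the limit gives boundedness, strong convergence and
the existence of the limit wave together.

The argument uses only Green's formula, Rellich's uniqueness lemma and textbook
compactness. It also works under a weaker hypothesis on the layer, which we
illustrate with some full and partial cloaks.
\end{abstract}

\section{Introduction}

The subject of this paper is the convergence theorem that underlies regularized
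full and partial cloaking by transformation optics. The method originates in
\cite{GLU,Leo,PSS}, and surveys can be found in \cite{GKLU,LU,NV}.

Fix $N\geq2$ and a wave number $k>0$. An acoustic medium is described by a
positive definite matrix $\sigma$ and a complex function $q$, equal to $I$ and $1$
outside a bounded set. An \emph{incident wave} is a solution $u^i$ of
$\Delta u^i+k^2u^i=0$ in $\R^N$, for instance a plane wave $e^{ikx\cdot d}$ with
$d\in\Sph$. The total wave $u$ solves $\dive(\sigma\nabla u)+k^2qu=0$, and the
scattered wave $u^s=u-u^i$ is \emph{radiating}, that is,
\[
\partial_r u^s-iku^s=o\big(r^{-(N-1)/2}\big)\qquad\text{as }r=|x|\to\infty,
\]
uniformly in the direction. A distant observer measures the \emph{scattering
amplitude}
\begin{equation}\label{eq:far}
u_\infty(\hat x)=\lim_{r\to\infty}r^{(N-1)/2}e^{-ikr}u^s(r\hat x),
\qquad \hat x\in\Sph .
\end{equation}
An approximate cloak is a shell which makes $u_\infty$ small independently of what
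it encloses. It is \emph{full} if this happens for all $\hat x$ and $d$, and
\emph{partial} if the directions are restricted.

In the regularized construction of Kohn, Shen, Vogelius and Weinstein \cite{KSVW},
a small set $K_\eps$ in a \emph{virtual space} is blown up to a region of fixed
size in the \emph{physical space}. This change of variables preserves $u_\infty$,
so one has to study scattering by $K_\eps$ with unknown contents. The contents may
resonate, and for this reason a lossy layer was added in \cite{KOVW}. When
$K_\eps$ shrinks to a point, rates of convergence for various layers are given in
\cite{KOVW,Liu,LS,N1}. A thin sound-soft cylinder is treated in \cite{N2}.

Li, Liu, Rondi and Uhlmann \cite[Section~3]{LLRU} let $K_\eps$ shrink to a general
compact set $K_0$, with a rough anisotropic layer and with media, obstacles and
sources inside. Their main result is that the limit is scattering by a sound-hard
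$K_0$. Deng, Liu and Uhlmann \cite{DLU} later obtained sharp rates for smooth
curves and flat screens in $\R^3$, with particular layers, by means of layer
potentials. For the general theorem we know of no proof other than the original
one. That proof begins by assuming an $L^2$ bound. It estimates the imaginary and
real parts of the energy in turn, with a separate argument for each of two
alternative hypotheses. It identifies the weak limit through a Mosco-type lemma
and then shows that the convergence is strong. Finally it applies all this a
second time, to a rescaled sequence, in order to remove the assumed bound.

Here we prove the theorem in full by a shorter route. First, we test the equation
with
\[
(\zeta^2+iM)\,\overline u,
\]
where $\zeta$ is a cut-off and $M$ is a large constant. The imaginary part of the
weight records the absorption everywhere, while the real part records the energy
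only where the absorption controls it. A pointwise inequality then gives the a
priori estimate, and the two hypotheses of \cite{LLRU} become two choices of
$\zeta$. Second, we test with $\eta^2\psi$ and attach the cut-off $\eta$ to the
flux. The test function $\psi$ and its domain stay fixed, and no convergence of
function spaces is needed. Third, we divide the solution by one plus its norm and
pass to the limit once. Since the incident wave may vary along the sequence, the
uniform form of the theorem follows as well. As in \cite{LLRU}, no rate is obtained.

Several ideas are taken from earlier work. The scheme of energy estimate,
compactness and uniqueness, with a normalization, is classical in scattering
theory \cite{Wil}. Menegatti and Rondi \cite{MR} combined it with a uniform Sobolev
inequality to treat varying sound-hard scatterers and varying incident waves.
The use of cut-offs across the layer, both in a Caccioppoli inequality and as
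factors of bounded test functions, comes from \cite{LLRU}. Multiplying the form of
an absorbing medium by a complex constant to make it coercive is also standard;
see, e.g., \cite[Section~2]{GSV}. Our weight merges this last device with
Caccioppoli's. No result of \cite{LLRU} or \cite{MR} is used in the proof.

Section~\ref{sec:setting} describes the setting. Section~\ref{sec:virtual} contains
the convergence theorems and their proofs. Section~\ref{sec:physical}, which is not
needed for them, returns to the physical space.

\section{General setting of the regularized cloaks}\label{sec:setting}

We write $B_r$ for the open ball of radius $r$ about the origin, $\chi_D$ for the
indicator function of a set $D$, and $|\xi|_\sigma^2=\sigma\xi\cdot\overline\xi$
for $\xi\in\mathbb C^N$. The dot product is bilinear.

The geometry is that of \cite{LLRU}. Let $K_0\subset\R^N$ be a nonempty compact set
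with connected complement. Let $\tilde d$ be a Lipschitz function with
$a\dist(\cdot,K_0)\leq\tilde d\leq b\dist(\cdot,K_0)$ for some $a,b>0$. For
$0\leq\eps\leq\eps_0$ put $K_\eps=\{\tilde d\leq\eps\}$, and suppose that
$K_{\eps_0}\subset\overline{B_R}$. We set
\[
B=B_{R+1},\qquad S=B\setminus\overline{B_R},\qquad
G_\eps=B\setminus K_\eps,\qquad L_\eps=K_\eps\setminus K_{\eps/2}.
\]
As $\eps\to0$, the open sets $G_\eps$ increase to $G_0$, and hence
$|L_\eps|\to0$. We assume that for some $p>2$ and $C_1>0$, and all
$0<\eps\leq\eps_0$,
\begin{equation}\label{eq:sob}
\|f\|_{L^p(G_\eps)}\leq C_1\|f\|_{H^1(G_\eps)}\qquad\text{for all }f\in H^1(G_\eps).
\end{equation}
By monotone convergence, \eqref{eq:sob} also holds for $\eps=0$. Convex sets and
Lipschitz obstacles or screens provide examples; see \cite{LLRU,MR}.

\begin{defin}\label{def:conf}
A \emph{configuration at scale} $\eps\in(0,\eps_0]$ consists of the following data.
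\begin{enumerate}[i)]
\item Disjoint compact sets $\Sigma_1,\Sigma_2,\Sigma_3\subset K_{\eps/2}$, possibly
empty, with union $\Sigma$. The set $\Sigma_3$ is regular enough for
$H^1(B\setminus\Sigma)$ to have traces in $L^2(\partial\Sigma_3)$, the two sides of
a screen being counted separately.
\item An impedance $s=s_1+is_2\in L^\infty(\partial\Sigma_3)$ with $s_1\leq0\leq s_2$.
\item Bounded measurable coefficients $\sigma$ and $q=q_1+iq_2$ on
$\R^N\setminus\Sigma$, equal to $I$ and $1$ outside $K_\eps$. The matrix $\sigma$ is
real, symmetric and uniformly positive definite, and $q_1>0$, $q_2\geq0$.
\item A scalar source $h$ and a vector source $H$, both in
$L^2(\R^N\setminus\Sigma)$ and zero outside $K_{\eps/2}$.
\end{enumerate}
\end{defin}

The corresponding scattering problem is
\begin{equation}\label{eq:pb}
\begin{cases}
\dive(\sigma\nabla u)+k^2qu=-h+\dive H&\text{in }\R^N\setminus\Sigma,\\
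u=0&\text{on }\partial\Sigma_1,\\
\sigma\nabla u\cdot\nu=0&\text{on }\partial\Sigma_2,\\
\sigma\nabla u\cdot\nu=su&\text{on }\partial\Sigma_3,\\
u-u^i\text{ is radiating},
\end{cases}
\end{equation}
where $\nu$ is the outer normal of $B\setminus\Sigma$. It is understood in the usual
weak sense. Let $V$ be the closure in $H^1(B\setminus\Sigma)$ of the functions that
vanish near $\Sigma_1$. This space is stable under conjugation and under
multiplication by Lipschitz functions. A \emph{solution} is a function $u$ such
that $u-u^i$ is a radiating solution of the Helmholtz equation outside
$\overline{B_R}$, $u|_{B\setminus\Sigma}\in V$, and for all $\varphi\in V$
\begin{equation}\label{eq:weak}
\int_{B\setminus\Sigma}\big(\sigma\nabla u\cdot\nabla\varphi-k^2qu\varphi\big)
-\int_{\partial\Sigma_3}su\varphi
=\int_{B\setminus\Sigma}\big(h\varphi+H\cdot\nabla\varphi\big)
+\int_{\partial B}\varphi\,\partial_\nu u .
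\end{equation}
The admissible configurations of \cite{LLRU} satisfy additional conditions which
make \eqref{eq:pb} uniquely solvable. Our statements apply to every solution, so
we do not need these conditions.

The limit problem is scattering by a sound-hard $K_0$. It is the case
$\Sigma=\Sigma_2=K_0$, $\sigma=I$, $q=1$, $h=0$, $H=0$ of \eqref{eq:pb}, which we call
the \emph{configuration at scale} $0$. A solution of it will be called a
\emph{sound-hard solution}. For it, \eqref{eq:weak} reads
\begin{equation}\label{eq:hard}
\int_{G_0}\big(\nabla u\cdot\nabla\psi-k^2u\psi\big)
=\int_{\partial B}\psi\,\partial_\nu u\qquad\text{for all }\psi\in H^1(G_0).
\end{equation}

We use two classical facts; see \cite[Chapter~9]{McL}. Let $\Phi(x,y)$ be the
radiating fundamental solution of $-\Delta-k^2$. \emph{Green's formula} says that if
$v\in C^2(\R^N)$ is radiating and $g=(\Delta+k^2)v$ has compact support, then
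$v=-\int\Phi(\cdot,y)g(y)\,dy$. \emph{Rellich's lemma} says that a radiating solution
$v$ outside $\overline{B_R}$ with $\Im\int_{\partial B}\overline v\,\partial_\nu v=0$
vanishes outside $B$. We need them in the following form.

\begin{lem}\label{lem:rad}
Let $E=\{|x|>R+3/4\}$.
\begin{enumerate}[i)]
\item There is a linear map $P$ from $L^2(S)$ to radiating solutions in $E$, with
\begin{equation}\label{eq:P}
|Pf(x)|+|\nabla Pf(x)|\leq C_0|x|^{-(N-1)/2}\|f\|_{L^2(S)},\qquad C_0=C_0(N,k,R),
\end{equation}
such that $v=Pv$ in $E$ for every radiating solution $v$ outside $\overline{B_R}$
that is square integrable on $S$.
\item For each incident wave there is at most one sound-hard solution.
\end{enumerate}
\end{lem}

\begin{proof}
i) Take a smooth $\theta$ equal to $0$ on $B_{R+1/4}$ and to $1$ outside
$B_{R+1/2}$, and set
\[
Pf(x)=\int_S\big(2\nabla\theta(y)\cdot\nabla_y\Phi(x,y)
+\Phi(x,y)\Delta\theta(y)\big)f(y)\,dy .
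\]
The kernel is a radiating solution in $x\in E$, and it is $O(|x|^{-(N-1)/2})$
together with its gradient, uniformly in $y$. Green's formula for $\theta v$ and
one integration by parts give $v=Pv$.

ii) Let $u^i=0$. Taking $\psi=\overline u$ in \eqref{eq:hard} and using Rellich's
lemma, we get $u=0$ outside $B$. Since $u$ is analytic on the connected set
$\R^N\setminus K_0$, it vanishes identically.
\end{proof}

\section{Analysis in the virtual space}\label{sec:virtual}

We begin with the two alternative hypotheses of \cite{LLRU}. They concern a family
of configurations at scales $\eps\in(0,\eps_0]$. We omit $\eps$ from the notation
for the data, and all constants are independent of $\eps$. In integrands, $0/0$
means $0$.

\begin{assum}\label{as:1}
The following three conditions hold.
\begin{enumerate}[a)]
\item For some positive constants $E_1,E_1',\Lambda$ and some positive
nondecreasing function $\omega_1$ on $(0,\eps_0]$ with $\omega_1(0^+)=0$,
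\begin{equation}\label{eq:layer}
q_1\leq \frac{E_1}{\omega_1(\eps)},\qquad q_2\geq\frac{E_1'}{\omega_1(\eps)},\qquad
\sigma\leq\Lambda I\qquad\text{a.e.\ in }L_\eps .
\end{equation}
Moreover, as $\eps\to0$,
\begin{equation}\label{eq:small}
\eps^{-2}\int_{L_\eps}|\nabla\tilde d|_\sigma^2\to0
\qquad\text{and}\qquad\int_{L_\eps}|q|\to0 .
\end{equation}
\item $\int(k^2q_2)^{-1}|h|^2\leq E_3$.
\item $q_1\leq E_3q_2$ a.e.\ in $K_{\eps/2}\setminus\Sigma$, and
$\int|H|_{\sigma^{-1}}^2\leq E_3$.
\end{enumerate}
\end{assum}

\begin{assum}\label{as:2}
Conditions a) and b) hold, $H=0$, and
\begin{equation}\label{eq:pointwise}
|\nabla\tilde d|_\sigma^2\leq E_2\eps^2\qquad\text{a.e.\ in }L_\eps .
\end{equation}
\end{assum}

\begin{rem}
In \cite{LLRU} the first part of c) appears in the stronger form
$\sup q_1\leq E_3\inf q_2$. Also, \eqref{eq:pointwise} implies the first limit in
\eqref{eq:small}, because $|L_\eps|\to0$. Thus every case considered there is
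included, in particular the variant of the first hypothesis in which
\eqref{eq:pointwise} is replaced by the integral condition.
\end{rem}

The proof uses only the following common consequence of these hypotheses. It
involves a constant $A\geq1$ and a function $\delta\geq0$ with $\delta(\eps)\to0$ as
$\eps\to0$.

\begin{assum}\label{as:3}
There are Lipschitz functions $0\leq\eta\leq\zeta\leq1$ on $\R^N$, with $\eta=1$
outside $K_\eps$ and $\eta=0$ near $K_{\eps/2}$, such that
\begin{gather}
|\nabla\zeta|_\sigma^2+\zeta^2|q|\leq Aq_2
\quad\text{a.e.\ in }K_\eps\setminus\Sigma,\label{eq:A1}\\
\int\big(q_2^{-1}|h|^2+\zeta^{-2}|H|_{\sigma^{-1}}^2\big)\leq A,\label{eq:A2}\\
\sigma\leq AI\quad\text{a.e.\ in }L_\eps,\qquad
\int_{L_\eps}\big(|\nabla\eta|_\sigma^2+\eta^2|q|\big)\leq\delta(\eps)^2.\label{eq:A3}
\end{gather}
\end{assum}

We agree that the configuration at scale $0$ also satisfies Assumption~\ref{as:3},
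with $\eta=\zeta=1$ and $\delta(0)=0$. Conditions \eqref{eq:A1}--\eqref{eq:A3} are
then trivially true.

\begin{lem}\label{lem:cut}
Each of Assumptions~\ref{as:1} and~\ref{as:2} implies Assumption~\ref{as:3}, with
$A$ and $\delta$ determined by $k$, $\tilde d$, $E_3$ and the coefficients in the
layers $L_\eps$.
\end{lem}

\begin{proof}
Let $\eta=\min\{1,(4\tilde d/\eps-3)_+\}$. By \eqref{eq:layer} and
\eqref{eq:small}, condition \eqref{eq:A3} holds with
$\delta(\eps)^2=\int_{L_\eps}(16\eps^{-2}|\nabla\tilde d|_\sigma^2+|q|)$. In $L_\eps$
we have $|q|\leq(1+E_1/E_1')q_2$. Under Assumption~\ref{as:1} take $\zeta=1$, and
\eqref{eq:A1} follows from c). Under Assumption~\ref{as:2} take $\zeta=\eta$. Then
the left side of \eqref{eq:A1} vanishes in $K_{\eps/2}$, while in $L_\eps$ we have
$|\nabla\zeta|_\sigma^2\leq16E_2$ and $q_2\geq E_1'/\omega_1(\eps_0)$. In both cases
the integral in \eqref{eq:A2} is at most $(k^2+1)E_3$.
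\end{proof}

In the next two lemmas, $u$ is a solution for a configuration at scale
$\eps\in[0,\eps_0]$ that satisfies Assumption~\ref{as:3}. We put
\[
m=1+\|u\|_{L^2(G_\eps)},\qquad
[\varphi]^2=\int_{B\setminus\Sigma}
\big(\zeta^2|\nabla\varphi|_\sigma^2+q_2|\varphi|^2\big).
\]
The letter $C$ denotes constants that depend only on $N,k,R,C_1,A$ and an upper
bound for $\|u^i\|_{C^1(\overline B)}$.

\begin{lem}\label{lem:energy}
We have $[u]\leq Cm$.
\end{lem}

\begin{proof}
Define $M$ by $k^2M=1+(k^2+2)A$. Insert $\varphi=(\zeta^2+iM)\overline u$ in
\eqref{eq:weak} and take real parts. Pointwise,
\begin{align*}
\Re\big(\sigma\nabla u\cdot\nabla\varphi-k^2qu\varphi\big)
&=\zeta^2|\nabla u|_\sigma^2
+2\zeta\,\Re\big(\overline u\,\sigma\nabla u\cdot\nabla\zeta\big)
+k^2(Mq_2-\zeta^2q_1)|u|^2\\
&\geq\tfrac12\zeta^2|\nabla u|_\sigma^2
+\big(k^2Mq_2-k^2\zeta^2q_1-2|\nabla\zeta|_\sigma^2\big)|u|^2 .
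\end{align*}
The last bracket is at least $q_2$ in $K_\eps\setminus\Sigma$, by \eqref{eq:A1}, and
it equals $-k^2$ in $G_\eps$, where $q_2=0$. The impedance term contributes
$\int_{\partial\Sigma_3}(Ms_2-\zeta^2s_1)|u|^2\geq0$. So the real part of the left
side of \eqref{eq:weak} is at least $\frac12[u]^2-k^2m^2$.

On the right side, $|\varphi|\leq(1+M)|u|$ and, by \eqref{eq:A1},
$\zeta|\nabla\varphi|_\sigma\leq(1+M)\zeta|\nabla u|_\sigma+2\sqrt{Aq_2}\,|u|$. By
\eqref{eq:A2} and the Cauchy--Schwarz inequality, the source term is therefore
bounded by $\sqrt A\,[\varphi]\leq C[u]$. Since $u=u^i+P(u-u^i)$ near $\partial B$,
the boundary term is bounded by $Cm^2$. Hence $[u]^2\leq C[u]+Cm^2$, and the lemma
follows because $m\geq1$.
\end{proof}

We now define the truncated wave and the truncated flux on the fixed domain $G_0$ by
\[
v=u\,\chi_{G_\eps},\qquad J=\eta^2\sigma\nabla u,
\]
both being zero in $K_{\eps/2}$. On $G_\eps$ we have $J=\nabla v$.

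\begin{lem}\label{lem:flux}
We have $\|v\|_{L^p(G_0)}+\|J\|_{L^2(G_0)}\leq Cm$. For every bounded
$\psi\in H^1(G_0)$,
\begin{equation}\label{eq:flux}
\Big|\int_{G_0}\big(J\cdot\nabla\psi-k^2v\psi\big)
-\int_{\partial B}\psi\,\partial_\nu u\Big|
\leq Cm\,\delta(\eps)\,\|\psi\|_{L^\infty}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:A3}, $|J|^2\leq A\zeta^2|\nabla u|_\sigma^2$. The first claim thus
follows from Lemma~\ref{lem:energy} and \eqref{eq:sob}. If $\eps=0$, then
\eqref{eq:flux} is \eqref{eq:hard}. If $\eps>0$, then $\eta^2\psi$ vanishes near
$K_{\eps/2}$, so it belongs to $V$ and meets neither obstacles nor sources. With
$\varphi=\eta^2\psi$, equation \eqref{eq:weak} shows that the left side of
\eqref{eq:flux} equals
\[
\Big|\int_{L_\eps}\big(k^2\eta^2qu-2\eta\,\sigma\nabla u\cdot\nabla\eta\big)\psi\Big| .
\]
Since $\eta\leq\zeta$ and $\zeta^2|q|\leq Aq_2$, the modulus of the bracket is at most
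\[
k^2\big(\eta\sqrt{|q|}\big)\big(\sqrt{Aq_2}\,|u|\big)
+2|\nabla\eta|_\sigma\big(\zeta|\nabla u|_\sigma\big).
\]
By \eqref{eq:A3} and the Cauchy--Schwarz inequality, its integral over $L_\eps$ is
at most $C\delta(\eps)[u]$. Lemma~\ref{lem:energy} completes the proof.
\end{proof}

We can now prove the convergence theorem.

\begin{thm}\label{thm:seq}
Let $\eps_n\in[0,\eps_0]$ tend to $0$, and let $u_n^i\to u^i$ in
$C^1_{\rm loc}(\R^N)$ be incident waves. Let $u_n$ be a solution, with incident
wave $u_n^i$, for a configuration at scale $\eps_n$ that satisfies
Assumption~\ref{as:3} with $A$ and $\delta$ independent of $n$. Then the sound-hard
solution $u$ with incident wave $u^i$ exists, and
\begin{equation}\label{eq:conv}
u_n\chi_{G_{\eps_n}}\to u\quad\text{in }L^2(G_0).
\end{equation}
Under Assumption~\ref{as:1} or~\ref{as:2} we also have, with $u=0$ in $K_0$,
\begin{equation}\label{eq:conv2}
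u_n\big(1-\chi_{K_{\eps_n/2}}\big)\to u\quad\text{in }L^2(B_r)\text{ for every }r>0 .
\end{equation}
\end{thm}

\begin{proof}
Let $m_n,v_n,J_n$ correspond to $u_n$. Put $t_n=1/m_n$ and $w_n=t_nv_n$, so that
\begin{equation}\label{eq:norm}
t_n+\|w_n\|_{L^2(G_0)}=1 .
\end{equation}
By Lemma~\ref{lem:flux}, every subsequence has a further subsequence along which
$t_n\to t$, while $w_n\rightharpoonup w$ and $t_nJ_n\rightharpoonup W$ weakly in
$L^2(G_0)$. On any ball $D\Subset G_0$ we have $\nabla w_n=t_nJ_n$ for large $n$. So
$w_n\to w$ weakly in $H^1(D)$, and hence strongly in $L^2(D)$. It follows that
$w\in H^1(G_0)$, that $\nabla w=W$, and that $w_n\to w$ in measure on $G_0$. As $w_n$
is bounded in $L^p(G_0)$ with $p>2$, Vitali's theorem gives $w_n\to w$ in $L^2(G_0)$.

By Lemma~\ref{lem:rad}, in $E$ we have
\[
t_n(u_n-u_n^i)=P(w_n-t_nu_n^i)\to P(w-tu^i),
\]
uniformly together with the gradients. Thus $tu^i+P(w-tu^i)$ agrees with $w$ in
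$B\cap E$, and we use it to extend $w$ outside $B$. Then $w-tu^i$ is radiating, and
$t_n\partial_\nu u_n\to\partial_\nu w$ uniformly on $\partial B$. Multiplying
\eqref{eq:flux} by $t_n$ and letting $n\to\infty$, we find that $w$ satisfies
\eqref{eq:hard} for bounded $\psi$. Such functions are dense in $H^1(G_0)$, by
truncation of real and imaginary parts. So $w$ is a sound-hard solution with
incident wave $tu^i$.

If $t=0$, then $w=0$ by uniqueness, which contradicts \eqref{eq:norm}. Hence $t>0$,
the function $u=w/t$ is the sound-hard solution with incident wave $u^i$, and
$v_n\to u$ in $L^2(G_0)$. This limit does not depend on the subsequence, so
\eqref{eq:conv} holds.

In particular $m_n$ is bounded. Under \eqref{eq:layer}, Lemma~\ref{lem:energy} gives
\[
\int_{L_{\eps_n}}|u_n|^2\leq Cm_n^2\,\omega_1(\eps_n)/E_1'\to0 .
\]
Outside $B$ we have $u_n\to u$ locally uniformly, by \eqref{eq:conv} and
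Lemma~\ref{lem:rad}. This proves \eqref{eq:conv2}.
\end{proof}

The uniform statement is a direct consequence.

\begin{thm}\label{thm:main}
Fix $A$ and $\delta$. There is a function $\omega:(0,\eps_0]\to(0,+\infty]$ with
$\omega(0^+)=0$, depending only on $k,K_0,\tilde d,R,A$ and $\delta$, with the
following property. Let $u_\eps$ be a solution for any configuration at scale
$\eps$ that satisfies Assumption~\ref{as:3}, with $u^i=e^{ikx\cdot d}$ for any
$d\in\Sph$. Let $u$ be the sound-hard solution with the same incident wave, and let
$u^\eps_\infty$ and $u_\infty$ be the two scattering amplitudes. Then
\begin{equation}\label{eq:main}
\|u_\eps-u\|_{L^2(B_{R+1}\setminus K_\eps)}\leq\omega(\eps),\qquad
\|u_\infty^\eps-u_\infty\|_{L^\infty(\Sph)}\leq C_0\,\omega(\eps).
\end{equation}
In particular, \eqref{eq:main} holds under Assumption~\ref{as:1} or~\ref{as:2},
with $\omega$ depending only on $k,K_0,\tilde d,R,E_3$ and the coefficients in the
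layers.
\end{thm}

\begin{proof}
Let $\omega(\eps)$ be $\eps$ plus the supremum of $\|u_\eps-u\|_{L^2(G_\eps)}$ over
all pairs $(u_\eps,u)$ as in the statement, an empty supremum being $0$. Suppose
that $\omega(\eps)\not\to0$. Then there are $\eps_n\to0$, directions $d_n\to d$ and
corresponding pairs $(u_n,U_n)$ for which $\|u_n-U_n\|_{L^2(G_{\eps_n})}$ stays away
from $0$. Apply Theorem~\ref{thm:seq} to $u_n$ at the scales $\eps_n$, and to $U_n$ at
scale $0$. It shows that $u_n\chi_{G_{\eps_n}}$ and $U_n$ have the same limit in
$L^2(G_0)$, a contradiction.

The second bound follows from \eqref{eq:far} and \eqref{eq:P}, since $u_\eps-u$ is
radiating and $S\subset G_\eps$. The last assertion follows from
Lemma~\ref{lem:cut}.
\end{proof}

Theorems~\ref{thm:seq} and~\ref{thm:main} contain the two theorems of
\cite[Section~3]{LLRU}.

\section{Full and partial cloaks in the physical space}\label{sec:physical}

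Let $F_\eps$ be a bi-Lipschitz map of $\R^N$ onto itself which is the identity
outside a bounded set and blows up $K_\eps$ to a fixed region. By a change of
variables in the weak formulation, $u_\eps\circ F_\eps^{-1}$ is the total wave for
the pushed-forward configuration, whose coefficients are
\[
\frac{DF_\eps\,\sigma\,DF_\eps^T}{|\det DF_\eps|}\circ F_\eps^{-1}
\qquad\text{and}\qquad\frac{q}{|\det DF_\eps|}\circ F_\eps^{-1};
\]
see \cite{GKLU,KOVW}. The two waves coincide far away, so $u^\eps_\infty$ is also
the scattering amplitude of the physical device. Explicit maps $F_\eps$ for
segments and rectangles are constructed in \cite{LLRU}.

\subsection{Directions of invisibility}

The following statement accounts for the point, segment and flat screen examples
of \cite{LLRU}.

\begin{prop}
In the setting of Theorem~\ref{thm:main}, suppose that $K_0$ lies in a hyperplane
$\Pi$ parallel to $d$. Then $\|u_\infty^\eps\|_{L^\infty(\Sph)}\leq C_0\omega(\eps)$.
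If $K_0$ lies in an affine subspace of codimension two, this holds for every $d$.
\end{prop}

\begin{proof}
The normal derivative of $u^i=e^{ikx\cdot d}$ vanishes on $\Pi$. Integrating by parts
in the two components of $B\setminus\Pi$, we see that $u^i$ satisfies
\eqref{eq:hard}. Hence $u=u^i$ and $u_\infty=0$. An affine subspace of codimension
two lies in a hyperplane parallel to any prescribed direction.
\end{proof}

\subsection{Further lossy layers}

Assumption~\ref{as:3} leaves the cut-offs free. Adapting their width to the
coefficients gives layers that Assumption~\ref{as:2} excludes.

\begin{prop}\label{prop:layers}
Let $K_0$ be convex and $\tilde d=\dist(\cdot,K_0)$. In $L_\eps$ let
$\sigma=\alpha I$ and $q=\gamma+i\beta$, where $\alpha,\beta,\gamma$ are positive
numbers depending on $\eps$. Suppose that, for a fixed $c>0$,
\[
\alpha\leq c,\qquad\gamma\leq c\beta,\qquad\alpha\leq c\beta\eps^2,\qquad
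\lim_{\eps\to0}\sqrt{\alpha\beta}\;\mathcal H^{N-1}(\partial K_\eps)=0 .
\]
Then Assumption~\ref{as:3} holds, with the same $A$ and $\delta$, for all contents
with $H=0$ and $\int q_2^{-1}|h|^2\leq c$.
\end{prop}

\begin{proof}
Put $\ell=\frac14\sqrt{\alpha/(c\beta)}\leq\eps/4$ and
$\eta=\zeta=\min\{1,(1+(\tilde d-\eps)/\ell)_+\}$. The function
$|\nabla\eta|_\sigma^2+\eta^2|q|$ vanishes a.e.\ in $K_{\eps-\ell}$ and is at most
$(17c+1)\beta$ in $K_\eps\setminus K_{\eps-\ell}$. This gives \eqref{eq:A1}, and
\eqref{eq:A2} is assumed. By the coarea formula and the monotonicity of surface area
for convex bodies,
$|K_\eps\setminus K_{\eps-\ell}|\leq\ell\,\mathcal H^{N-1}(\partial K_\eps)$. Since
$\beta\ell=\frac14\sqrt{\alpha\beta/c}$, we obtain \eqref{eq:A3}.
\end{proof}

\begin{rem}
When $K_0$ is a point and $N\geq3$, Proposition~\ref{prop:layers} covers the
high-loss layer $\alpha=\gamma=1$, $\beta=\eps^{-2}$ of \cite{KOVW}, which violates
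\eqref{eq:pointwise}. For every convex $K_0$ it covers the high-density layers
$\alpha\leq\eps^2$ with fixed $\beta$ and $\gamma$, as in \cite{LS}, which violate
\eqref{eq:layer}. For a point, those papers prove more, namely rates of convergence.
\end{rem}

\end{document}
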